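# A Short Proof that the Reduced Shift of a Finite Group Action is an Invariant

Claude

*Autonomous unpublished manuscript*

**Abstract:** Silver and Williams proved that conjugate actions of a finite group on shifts of finite type have conjugate reduced shifts. We give a short, self-contained proof. A single word is formed from the coordinates of the two shifts. Spelling it from the left shows that its reduced shift is conjugate to that of the first action, and spelling it from the right does the same for the second.

*2020 Mathematics Subject Classification.* 37B10.

## 1. Introduction

Let a finite group $G$ act on a shift of finite type $X_A$ by permutations $\phi(g)$ of its states (definitions are given in sections 2 and 3). Counting the followers of a state that lie in each $G$-orbit gives a matrix $A_\phi$ indexed by orbits. The shift $X_\phi$ of this matrix is the *reduced shift* of the action. Its mirror image was introduced by U.-R. Fiebig [**Fi93**] in order to count periodic points of the quotient system.

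D. Silver and S. Williams showed that conjugate actions have conjugate reduced shifts ([**SW05**], Theorem 3.6), and so recovered a result of P. Gilmer [**Gi99**] on topological quantum field theories. Their argument goes back through the proof of R.F. Williams's Decomposition Theorem ([**Wi73**]; [**LM95**], Theorem 7.1.2). The conjugacy is recoded as a one-block map, and the anticipation and memory of its inverse are removed by successive out-splittings and in-splittings. At each stage a new graph, action and conjugacy are constructed. A matrix lemma then carries the resulting equivalences down to the reduced shifts. For free actions the theorem also follows from W. Parry's theory of matrices over $\mathbb Z_+G$ (see [**BS05**]). We know of no other proof for general actions.

In section 3 we prove the full theorem from one counting lemma. We stay on one space with one action, and regard the conjugacy as giving each point two sequences of coordinates, $(x_n)$ and $(y_n)$. Every matrix we need is read off from the prefixes and suffixes of the word
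$$x_1\cdots x_m\,y_1\cdots y_m .$$
These are equivariant because their letters are, so there are no intermediate actions or conjugacies to construct and check. Neither the Decomposition Theorem nor its proof is assumed. All we use about the conjugacy is that it is equivariant and that it and its inverse are block maps.

The underlying idea of joining two presentations by small refinements is due to R.F. Williams [**Wi73**]. Its formulation by Markov partitions and their intersection matrices, with no group present, is found in the work of Parry and Williams [**PW77**], Parry and Tuncel [**PT82**] and Wagoner [**Wa87**]. The condition that each term of an alternating sequence be determined by its two neighbors is Epperlein's description of an elementary conjugacy [**Ep19**]. Lemma 3.4 is an orbit-counting version of the basic lemma of that approach, and its count also does the work of Lemma 3.5 of [**SW05**]. What is offered here is the observation that this count, applied to the word above, is the entire proof.

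## 2. Background

We fix notation and recall two elementary facts. A general reference is [**LM95**].

A square nonnegative integer matrix $A$ is the adjacency matrix of a finite directed graph, whose vertices are called *states*. The *shift of finite type* $X_A$ is the space of bi-infinite edge paths in this graph, with the left shift $\sigma$. As in [**SW05**], every state is assumed to have an incoming and an outgoing edge, so every edge occurs in some point. When $A$ is a 0-1 matrix we write a point $z$ as its sequence of states $(z_n)$.

A *conjugacy* is a homeomorphism that commutes with the shifts. If $A$ and $B$ are 0-1 matrices and $\eta:X_A\to X_B$ is a conjugacy, then $\eta$ and $\eta^{-1}$ are uniformly continuous. Hence there is an $r\ge1$ such that $z_{n-r},\dots,z_{n+r}$ determine $\eta(z)_n$, and $\eta(z)_{n-r},\dots,\eta(z)_{n+r}$ determine $z_n$. We call $r$ a *radius* for $\eta$.

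A pair $(R,S)$ of nonnegative integer matrices for which both products are defined is an *elementary equivalence* between $RS$ and $SR$. The shifts $X_{RS}$ and $X_{SR}$ are then conjugate. Indeed, consider the bi-infinite paths $\cdots e_0f_0e_1f_1\cdots$ in the bipartite graph with matrix $\left(\begin{smallmatrix}0&R\\ S&0\end{smallmatrix}\right)$, where the $e_n$ are edges of $R$ and the $f_n$ are edges of $S$. Bracketed as $(e_nf_n)$ they are the points of $X_{RS}$, and bracketed as $(f_ne_{n+1})$ they are the points of $X_{SR}$.

## 3. Invariance of the reduced shift

A *permutation action* $(X_A,\phi)$ consists of a 0-1 matrix $A$ and an action $\phi$ of the finite group $G$ on its states such that $A(gi,gj)=A(i,j)$. Then $G$ acts on $X_A$ coordinatewise. Two such actions are *conjugate* if some conjugacy $\eta$ of the shifts satisfies $\eta(gz)=g\eta(z)$ for all $g$ and $z$. We assume neither that the shifts are irreducible nor that the actions are free.

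**Definition 3.1.** [**Fi93**], [**SW05**] The *(right-)reduced shift* $X_\phi$ and the *left-reduced shift* ${}_\phi X$ are given by the following matrices, indexed by orbits of states:
$$A_\phi(Gi,Gj)=\sum_{k\in Gj}A(i,k),\qquad {}_\phi A(Gi,Gj)=\sum_{k\in Gi}A(k,j).$$

The first of these counts can be made for any two equivariant functions on $X=X_A$.

**Definition 3.2.** A *label* is a $G$-equivariant map $p$ from $X$ onto a finite $G$-set. We write $p_n=p\circ\sigma^n$. For labels $p$ and $q$, let $[p,q]$ be the matrix, indexed by orbits of values of $p$ and of $q$, with entries
$$[p,q](Ga,Gb)=\#\{\,b'\in Gb:\ (a,b')\text{ is a value of }(p,q)\,\}.$$
A *$p$-splice* of two points $u,v$ is a point $z$ with
$$p_n(z)=p_n(u)\ \text{ for } n\le0,\qquad p_n(z)=p_n(v)\ \text{ for } n\ge 0 .$$
The label $p$ is *Markov* if any $u,v$ with $p(u)=p(v)$ have a $p$-splice.

A finite tuple of labels is a label, with $G$ acting diagonally on its values. In particular the set of values of $(p,q)$ is $G$-invariant, so $[p,q](Ga,Gb)$ does not depend on the representative $a$. Since $\sigma$ is a bijection commuting with $G$, each $p_n$ is a label, it is Markov if $p$ is, and $[p_n,q_n]=[p,q]$. We say that one label is *determined by* another if it is a function of it.

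We call the shift given by $[p_0,p_1]$ the *reduced shift of $p$*. The basic example is $x(z)=z_0$. This label is Markov, because two paths through the same state can be spliced there, and $[x_0,x_1]=A_\phi$.

**Example 3.3.** Take the action of Example 3.4 in [**SW05**], in which $\mathbb Z/2$ exchanges states $2$ and $3$ of
$$A=\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix}.$$
The values of $q=(x_0,x_1)$ form the orbits $\{11\},\{12,13\},\{21,31\},\{22,33\}$, and
$$R=[x_0,q]=\begin{pmatrix}1&2&0&0\\0&0&1&1\end{pmatrix},\qquad S=[q,x_1]=\begin{pmatrix}1&0\\0&1\\1&0\\0&1\end{pmatrix}.$$
One finds that $RS=A_\phi$ and $SR=[q_0,q_1]$. The next lemma explains why.

**Lemma 3.4.** *Let $p$ be a Markov label, and let $t$ be a label that is determined either by $(p_0,p_1)$ or by $(p_{-1},p_0)$. Then $q=(p,t)$ is Markov, and there is an elementary equivalence between $[p_0,p_1]$ and $[q_0,q_1]$. In particular, $p$ and $q$ have conjugate reduced shifts.*

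**Proof.** Suppose $q(u)=q(v)$, and let $z$ be a $p$-splice of $u,v$. In both cases $q_n(z)=q_n(u)$ for $n<0$ and $q_n(z)=q_n(v)$ for $n>0$. Also $q(z)$ equals $q(v)$ in the first case and $q(u)$ in the second, and these values agree. So $z$ is a $q$-splice, and $q$ is Markov.

According to the case, consider the sequence
$$\dots,p_0,q_0,p_1,q_1,\dots\qquad\text{or}\qquad\dots,q_0,p_0,q_1,p_1,\dots$$
Each term is Markov and is determined by its two neighbors. We claim that any three consecutive terms $\alpha,\beta,\gamma$ satisfy
$$[\alpha,\beta]\,[\beta,\gamma]=[\alpha,\gamma].\tag{1}$$

Fix a value $a$ of $\alpha$ and an orbit $C$ of values of $\gamma$. The $(Ga,C)$ entry on the left counts the pairs $(b,c)$ with $c\in C$ for which there are points $u,v$ satisfying
$$(\alpha,\beta)(u)=(a,b),\qquad(\beta,\gamma)(v)=(b,c).$$
The neighbors of $\alpha$ are $\beta_{-1},\beta_0$, and those of $\gamma$ are $\beta_0,\beta_1$. Hence $(\alpha,\beta,\gamma)$ takes the value $(a,b,c)$ at a $\beta$-splice of $u,v$. The entry therefore counts exactly the values $(a,b,c)$ of $(\alpha,\beta,\gamma)$ with $c\in C$. Since $\beta$ is determined by $(\alpha,\gamma)$, this is the number of values $(a,c)$ of $(\alpha,\gamma)$ with $c\in C$. This proves (1).

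Now let $\alpha,\beta$ be the terms $p_0,q_0$, in the order in which they occur. Put $R=[\alpha_0,\beta_0]=[\alpha_1,\beta_1]$ and $S=[\beta_0,\alpha_1]$. By (1), $RS=[\alpha_0,\alpha_1]$ and $SR=[\beta_0,\beta_1]$. ∎

**Theorem 3.5.** ([**SW05**], Theorem 3.6.) *Conjugate permutation actions $(X_A,\phi)$ and $(X_B,\psi)$ have conjugate reduced shifts $X_\phi$ and $X_\psi$.*

**Proof.** Let $\eta:X_A\to X_B$ be an equivariant conjugacy with radius $r$, and put $m=2r$. Then $x(z)=z_0$ and $y(z)=\eta(z)_r$ are Markov labels on $X_A$, with reduced shifts $X_\phi$ and $X_\psi$. By the definition of radius,
$$y_1\text{ is determined by }x_1,\dots,x_{m+1},\qquad x_m\text{ is determined by }y_0,\dots,y_m.\tag{2}$$
Consider the label
$$w=(x_1,\dots,x_m,\,y_1,\dots,y_m).$$

Spell $w$ from the left, beginning with $x_1$. The letter that follows a prefix $p$ is the last letter of $p_1$, unless it is $y_1$. In that case it is determined by $(p_0,p_1)$, by (2). So Lemma 3.4 applies at every step, and the reduced shift of $w$ is conjugate to $X_\phi$.

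Spell $w$ from the right, beginning with $y_m$. The letter that precedes a suffix $p$ is the first letter of $p_{-1}$, unless it is $x_m$. In that case it is determined by $(p_{-1},p_0)$, by (2). So Lemma 3.4 again applies at every step, and the reduced shift of $w$ is conjugate to $X_\psi$. ∎

The proof also bounds the number of elementary equivalences needed.

**Corollary 3.6.** *If the actions are conjugate by a map with radius $r$, then $A_\phi$ and $B_\psi$ are joined by a chain of $8r-2$ elementary equivalences, and so are ${}_\phi A$ and ${}_\psi B$. In particular, the left-reduced shifts are conjugate.*

**Proof.** Each spelling of $w$ takes $2m-1=4r-1$ steps, which gives the first chain. Reading all sequences backward turns $\eta$ into an equivariant conjugacy $X_{A^t}\to X_{B^t}$ with the same radius. Since $(A^t)_\phi=({}_\phi A)^t$, and likewise for $B$, transposing the chain for this conjugacy gives the second. ∎

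Adler, Kitchens and Marcus [**AKM85**] showed that any action of a finite group by automorphisms of a shift of finite type is conjugate to a permutation action. Thus, as in [**SW05**], both reduced shifts are defined up to conjugacy for every such action.
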